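\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}
\newcommand{\Jac}{\operatorname{Jac}}
\parskip=\medskipamount

\title{A Short Proof and a Correction of the Generalized Chaplygin Reducibility Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small
We give a short proof of the theorem of Fernandez, Mestdag and Bloch that characterizes the reducing multipliers of a nonholonomic system with symmetry. The statement needs a correction: its conditions omit a derivative term, and we show by example that without this term they are neither necessary nor sufficient. We prove the corrected theorem under the original hypotheses, for any number of shape variables and momentum equations and for $C^1$ multipliers that may depend on the group variables. The seven original families of conditions become two, and the proof consists of three applications of the Leibniz rule. Lastly, we recover both parts of Chaplygin's classical theorem by taking a trace.
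}

\section*{Introduction}

The equations of a nonholonomic system are generated by a bracket that in general violates the Jacobi identity. After reduction by symmetry, the identity can sometimes be restored by a change of time $d\tau=f\,dt$, and $f$ is then called a \emph{reducing multiplier}. Chaplygin \cite{Chap} showed that, for purely kinematic systems with two degrees of freedom, the density of an invariant measure is such a multiplier if it depends only on position. Fernandez, Mestdag and Bloch \cite{FMB} posed the problem for all systems governed by the \emph{Hamilton-Poincar\'e-d'Alembert} (HPD) equations. Their main result\footnote{Theorem 2 in Section 2.1 of \cite{FMB}. All our references are to the arXiv version.} asserts that $f$ is a multiplier exactly when it satisfies seven families of first-order equations. Their argument inverts the Legendre transform in blocks, computes six arrays of coefficients, and tests the Jacobi identity on each type of coordinate triple. Two of the seven tests are written out.

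Related work includes the criteria of Iliyev \cite{Il}, Stanchenko \cite{Stan} and Cantrijn et al.\ \cite{CCLM} for Chaplygin systems, the characterization of their multipliers through $\phi$-simplicity by Garc\'ia-Naranjo and Marrero \cite{GN,GNM}, the description of nonholonomic brackets by skew-symmetric algebroids \cite{GLMM,LMM}, the formulation of the multiplier problem through the Schouten bracket \cite{BGN}, and the Jacobiator formulas of Koon and Marsden \cite{KM} and Balseiro \cite{Bal}. We know of no later proof of the theorem of \cite{FMB} in its full generality.

In fact that theorem cannot be proved as printed, because both of its implications are false. Four of the seven families lack a term containing derivatives of the coefficients. What we prove is the theorem with this term restored and no hypothesis added. The printed statement follows whenever the term vanishes, as it does for Chaplygin systems.

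The proof is short because it never separates the shape momenta from the group momenta. In an invariant frame of the constraint distribution the six arrays are blocks of a single array, whose expression in terms of the metric and connection is never needed, and only two Jacobi tests remain. The ingredients are known. We take the frame description of the bracket from \cite{vdSM,GLMM,LMM}. The Leibniz expansion in Proposition \ref{prop} and the idea of testing on coordinates appear in \cite{FMB}. The two tests are the usual calculation behind the structure equations of a Lie algebroid, so for smooth invariant $f$ one could also reach the result through the correspondence in \cite[Section 2]{LMM}. Our argument needs neither that correspondence nor the formulas of \cite{KM,Bal}, and it also covers multipliers that are not invariant or only $C^1$.

In Section 1 we set up the bracket. Section 2.1 contains the whole proof, Section 2.2 compares the result with the printed statement, and Section 2.3 derives Chaplygin's theorem. Section 3 gives the two counterexamples and one classical example. The Appendix, which the proof does not use, contains the coefficients in the notation of \cite{FMB} and a linear form of the conditions.

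\section{Nonholonomic Systems in an Invariant Frame}

Let $Q$ carry a mechanical Lagrangian $\frac12\langle\dot q,\dot q\rangle-V(q)$ and a constraint distribution $\mathcal D$, both invariant under a free and proper action of a Lie group $G$. As in \cite{FMB}, we assume that $\mathcal D$ and the tangent spaces to the orbits together span $TQ$. Let $\mathcal S$ be their intersection, $s$ its rank, and $m=\dim Q/G$. The case $s=0$ is that of \emph{Chaplygin systems}, and $m=0$ is that of \emph{Euler-Poincar\'e-Suslov systems}.

We work in a local trivialization $q=(r,g)$. The indices $\alpha,\beta,\gamma$ run from $1$ to $m$, the indices $i,j,k,l,n$ from $m+1$ to $m+s$, and capital indices over both ranges. Repeated indices are summed.

Choose an invariant frame $X_i$ of $\mathcal S$. Let $X_\alpha$ be the lift of $\partial/\partial r^\alpha$ to the orthogonal complement of $\mathcal S$ in $\mathcal D$, which is the horizontal space of the nonholonomic connection \cite{BKMM}. Then the $X_I$ form an invariant frame of $\mathcal D$, and
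\begin{equation}\label{frame}
X_I\,r^\gamma=\delta^\gamma_I .
\end{equation}
Write $G^{IJ}$ for the inverse of the matrix $\langle X_I,X_J\rangle$. The momenta $p_I=\langle\dot q,X_I\rangle$, together with $q$, are coordinates on the constraint phase space $\mathcal M$, and the energy is $h=\frac12G^{IJ}p_Ip_J+V$.

The \emph{nonholonomic bracket} on $\mathcal M$ is the skew-symmetric biderivation defined, for functions $\psi,\chi$ on $Q$, by
\begin{equation}\label{bracket}
\{\psi,\chi\}=0,\qquad \{\psi,p_I\}=X_I\psi,\qquad \{p_I,p_J\}=T^K_{IJ}\,p_K,
\end{equation}
where
\[
T^K_{IJ}=-G^{KL}\langle[X_I,X_J],X_L\rangle .
\]
The equations of motion are $\dot F=\{F,h\}$ (see \cite{vdSM} or \cite[Section 2.2]{GNM}). By invariance, $T^K_{IJ}$ and $h$ do not depend on $g$. The bracket and the equations therefore restrict to functions of $(r,p)$, where they are the HPD bracket and the HPD equations of \cite{FMB}.

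\section{Chaplygin Hamiltonization}

Let $f(r,g)$ be a nowhere vanishing $C^1$ function, and set
\[
P_I=f\,p_I,\qquad \{\cdot,\cdot\}'=\frac1f\{\cdot,\cdot\},\qquad \varphi=\log|f|,\qquad \theta_I=X_I\varphi .
\]
The $P_I$ are the momenta conjugate to the velocities measured in the time $\tau$. As in \cite{FMB}, we call $f$ a \emph{multiplier} if the Jacobiator
\[
\Jac(F_1,F_2,F_3)=\cyc\{\{F_1,F_2\}',F_3\}'
\]
vanishes on all functions of $(r,P)$.

The second derivatives of $F_1,F_2,F_3$ cancel in this sum by skew-symmetry. Thus, in a smooth chart $z^a$ of $\mathcal M$ with $\pi^{ab}=\{z^a,z^b\}'$,
\begin{equation}\label{tensor}
\Jac(F_1,F_2,F_3)=\Big(\sum_{\mathrm{cyc}(a,b,c)}\pi^{dc}\,\partial_d\pi^{ab}\Big)\,\partial_aF_1\,\partial_bF_2\,\partial_cF_3 .
\end{equation}
This formula also gives the Jacobiator its meaning when $f$ and its arguments are only $C^1$.

\subsection{The Multiplier Conditions for the HPD Equations}

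We first write the new bracket in the new momenta.

\begin{proposition}\label{prop}
For every function $\psi$ on $Q$ we have $\{\psi,P_I\}'=X_I\psi$. Moreover,
\begin{equation}\label{c}
\{P_I,P_J\}'=c^K_{IJ}P_K,\qquad c^K_{IJ}=T^K_{IJ}+\delta^K_I\theta_J-\delta^K_J\theta_I .
\end{equation}
\end{proposition}

\begin{proof}
By (\ref{bracket}) and the Leibniz rule, $\{\psi,fp_I\}=fX_I\psi$ and
\[
\{fp_I,fp_J\}=f^2\,T^K_{IJ}p_K+fp_I\,X_Jf-fp_J\,X_If .
\]
Divide by $f$ and use $X_If=f\theta_I$.
\end{proof}

The term missing from \cite{FMB} is the following cyclic sum over $I,J,K$:
\begin{equation}\label{delta}
\Delta^L_{IJK}:=\cyc X_Kc^L_{IJ}=\cyc\Big(X_KT^L_{IJ}-\delta^L_K\,[X_I,X_J]\varphi\Big).
\end{equation}
The second equality holds because $X_I\theta_J-X_J\theta_I=[X_I,X_J]\varphi$. For $f\in C^1$ it holds with the derivatives taken as distributions. Hence $\Delta^L_{IJK}$ is a continuous function that involves only $f$ and its first derivatives. We can now state the main result.

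\begin{theorem}\label{main}
A nowhere vanishing $C^1$ function $f(r,g)$ is a multiplier if and only if, for all values of the indices,
\begin{gather}
c^\gamma_{IJ}=0,\label{one}\\
\Delta^l_{IJK}+\cyc c^n_{IJ}\,c^l_{nK}=0.\label{two}
\end{gather}
Moreover, with $H(q,P)=h(r,P/f)$, the HPD equations become
\begin{equation}\label{motion}
\dot r^\alpha=f\{r^\alpha,H\}',\qquad \dot P_I=f\{P_I,H\}' .
\end{equation}
\end{theorem}

\begin{proof}
By (\ref{tensor}) and the chain rule, it suffices to evaluate $\Jac$ on the functions $r^\gamma$ and $P_I$. The brackets $\{r^\beta,r^\gamma\}'=0$ and $\{r^\gamma,P_I\}'=\delta^\gamma_I$ are constant, so they contribute nothing as inner brackets. Only triples with at least two momenta remain, and for these Proposition \ref{prop} gives
\begin{align}
\Jac(P_I,P_J,r^\gamma)&=\{c^N_{IJ}P_N,r^\gamma\}'=-c^\gamma_{IJ},\label{J1}\\
\Jac(P_I,P_J,P_K)&=\cyc\{c^N_{IJ}P_N,P_K\}'=\Big(\Delta^L_{IJK}+\cyc c^N_{IJ}\,c^L_{NK}\Big)P_L.\label{J2}
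\end{align}
We may assume $f$ smooth in this calculation, since at each point the outer members of both identities depend on $f$ only through its value and differential there.

The vanishing of (\ref{J1}) is condition (\ref{one}). When it holds, every term of (\ref{J2}) in which $L$ or $N$ is a Greek index is zero, and the coefficient of $P_l$ is the left side of (\ref{two}). This proves the equivalence. Finally, $\dot F=\{F,h\}=f\{F,h\}'$ for every $F$, and $H$ is $h$ written in the coordinates $(q,P)$. This gives (\ref{motion}).
\end{proof}

Let us comment on the dependence of $f$ on $g$. Contracting $\gamma$ with $J$ in (\ref{one}) yields
\begin{equation}\label{trace}
m\,\theta_i=T^\beta_{i\beta},\qquad (m-1)\,\theta_\alpha=T^\beta_{\alpha\beta}.
\end{equation}
For $m\ge2$ the system therefore determines every $\theta_I$ as a smooth function of $r$. So if $f$ is a multiplier and either $m\geq 2$ or $f=f(r)$, the $c^K_{IJ}$ depend on $r$ alone, and $\{\cdot,\cdot\}'$ is a Poisson bracket on the space of the variables $(r,P)$.

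For $m\le1$ the $c^K_{IJ}$ may depend on $g$. The coordinate formula for the new bracket in \cite{FMB} has no derivatives in $g$, so one may prefer to \emph{freeze} $g$ as a parameter when testing the Jacobi identity. The same proof applies, with $X_\alpha$ replaced by $\partial/\partial r^\alpha$ and $X_i$ by $0$ in the sum $\cyc X_Kc^L_{IJ}$. The only derivative then left in (\ref{two}) is $\partial c^l_{ij}/\partial r^1$ for $m=1$, and it exists by (\ref{trace}). In (\ref{motion}) one must keep the full bracket, because $H$ depends on $g$ through $f$.

\subsection{The Conditions of Fernandez, Mestdag and Bloch}

The six arrays of \cite{FMB} are the coefficients of $f\{P_I,P_J\}'$, that is,
\begin{align*}
\hat A^k_{ij}&=fc^k_{ij}, & \hat C^k_{i\alpha}&=fc^k_{i\alpha}, & \hat E^k_{\alpha\beta}&=fc^k_{\alpha\beta},\\
\hat B^\gamma_{ij}&=fc^\gamma_{ij}, & \hat D^\gamma_{i\alpha}&=fc^\gamma_{i\alpha}, & \hat F^\gamma_{\alpha\beta}&=fc^\gamma_{\alpha\beta}.
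\end{align*}
Sorting the lower indices by type turns (\ref{one}) and (\ref{two}) into
\begin{align}
\hat B^\gamma_{ij}=\hat D^\gamma_{i\alpha}=\hat F^\gamma_{\alpha\beta}&=0,\label{F1}\\
\hat A^l_{in}\hat A^n_{jk}+\hat A^l_{kn}\hat A^n_{ij}+\hat A^l_{jn}\hat A^n_{ki}&=f^2\Delta^l_{ijk},\label{F2}\\
\hat C^l_{n\gamma}\hat E^n_{\alpha\beta}+\hat C^l_{n\beta}\hat E^n_{\gamma\alpha}+\hat C^l_{n\alpha}\hat E^n_{\beta\gamma}&=-f^2\Delta^l_{\alpha\beta\gamma},\label{F3}\\
\hat A^l_{kn}\hat E^n_{\alpha\beta}+\hat C^l_{n\alpha}\hat C^n_{k\beta}-\hat C^l_{n\beta}\hat C^n_{k\alpha}&=f^2\Delta^l_{\alpha\beta k},\label{F4}\\
\hat A^l_{in}\hat C^n_{j\alpha}-\hat C^l_{n\alpha}\hat A^n_{ij}-\hat A^l_{jn}\hat C^n_{i\alpha}&=f^2\Delta^l_{ij\alpha}.\label{F5}
\end{align}
The conditions of \cite[Theorem 2]{FMB}, which we call the \emph{printed conditions}, are (\ref{F1})--(\ref{F5}) with every right side replaced by zero. We can thus say exactly when they give the right answer.

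\begin{corollary}\label{printed}
Any two of the following imply the third: $f$ is a multiplier; $f$ satisfies the printed conditions; all $\Delta^l_{IJK}$ vanish. In particular, the printed conditions characterize multipliers in the following cases.

(1) For a Chaplygin system. Here $f$ is a multiplier if and only if $(r,P)$ are canonical variables for $\{\cdot,\cdot\}'$.

(2) For an Euler-Poincar\'e-Suslov system, if $f$ is constant or $g$ is frozen. Here $f$ is a multiplier if and only if the $c^k_{ij}$ are the structure constants of a Lie algebra for each $g$.
\end{corollary}

\begin{proof}
The first claim follows from Theorem \ref{main} in the form (\ref{F1})--(\ref{F5}). In case (1) there is no index $l$, and (\ref{one}) says that $\{P_\alpha,P_\beta\}'=0$. In case (2) there is no index $\gamma$ and the derivative term is zero, so (\ref{two}) is the Jacobi identity for the $c^k_{ij}$.
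\end{proof}

For smooth $f=f(r)$, the condition in case (1) is the $\phi$-simplicity of \cite{GNM}, with $\phi=\varphi$.

\subsection{Invariant Measures and Chaplygin's Theorem}

The classical theorem \cite{Chap} and the known formula for the invariant measure (see \cite{FJ,GN}) both come from the trace (\ref{trace}). The divergence calculation below is that of \cite{CCLM,GN}.

\begin{corollary}
Let $s=0$ and $f=f(r)$. If $f$ is a multiplier, then the measure $|f|^{m-1}dr\,dp$ is invariant under the HPD equations. For $m=2$ the converse also holds.
\end{corollary}

\begin{proof}
The reduced vector field $Y$ is given by $\dot r^\alpha=\partial h/\partial p_\alpha$ and $\dot p_\alpha=-\partial h/\partial r^\alpha+T^\gamma_{\alpha\beta}\,p_\gamma\,\partial h/\partial p_\beta$. Since $T^\gamma_{\alpha\beta}$ is skew in $\alpha,\beta$, any density $\rho(r)$ satisfies
\[
\operatorname{div}(\rho Y)=\Big(\frac{\partial\rho}{\partial r^\alpha}-\rho\,T^\beta_{\alpha\beta}\Big)\frac{\partial h}{\partial p_\alpha}.
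\]
For $\rho=|f|^{m-1}$ the expression in parentheses is $-\rho\,c^\beta_{\alpha\beta}$. So the measure is invariant exactly when the traces $c^\beta_{\alpha\beta}$ vanish, and (\ref{one}) implies this. For $m=2$ the traces are $c^2_{12}$ and $c^1_{21}$, and their vanishing is all of (\ref{one}).
\end{proof}

\section{Examples}

The first two examples show that the term $\Delta$ cannot be dropped, whichever invariant frame of $\mathcal S$ is chosen. Both use $f=1$, so they do not depend on how the variable $g$ is treated.

\subsection{The Printed Conditions Are Not Sufficient}

Let $Q=\mathbb R^4$ with coordinates $(x,y,u,v)$, and let $G=\mathbb R^2$ translate $(u,v)$. With $\eta=\dot v-x\dot u$, take the Lagrangian and constraint
\[
L=\tfrac12\left(\dot x^2+\dot y^2+(\dot u+y\eta)^2+\eta^2\right),\qquad \eta=0 .
\]
Here $m=2$ and $s=1$, and
\[
X_1=\partial_x,\qquad X_2=\partial_y,\qquad X_3=\partial_u+x\partial_v
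\]
is an orthonormal frame of the kind used in Section 1. Up to order, the only nonzero commutator is $[X_1,X_3]=\partial_v$, and its orthogonal projection to $\mathcal D$ is $yX_3$. Hence
\[
\{p_3,p_1\}=y\,p_3,\qquad \{p_1,p_2\}=\{p_2,p_3\}=0 .
\]
For $f=1$ all the arrays vanish except $\hat C$. Its only possible contribution is the commutator in (\ref{F4}), which is zero because the matrices are $1\times1$. The printed conditions therefore hold, and they still hold if $X_3$ is rescaled by a function of $(x,y)$. Nevertheless,
\[
\Jac(p_3,p_1,p_2)=\{y\,p_3,p_2\}=p_3\neq0 .
\]

\subsection{The Printed Conditions Are Not Necessary}

Let $G=\mathbb R^3$ with the product $(u,v,w)(u',v',w')=(u+u',v+e^uv',w+w')$, acting by left translation on the second factor of $Q=\mathbb R^2\times G$. With shape variables $(x,y)$, take
\[
L=\tfrac12\left(\dot x^2+\dot y^2+(\dot u-x\dot y)^2+e^{-2u}\dot v^2+(\dot w-x\dot y)^2\right),\qquad \dot w=x\dot y .
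\]
Here $m=s=2$, and we have the orthonormal invariant frame
\[
X_1=\partial_x,\qquad X_2=\partial_y+x\partial_u+x\partial_w,\qquad X_3=\partial_u,\qquad X_4=e^u\partial_v .
\]
The nonzero commutators are $[X_1,X_2]=X_3+\partial_w$, $[X_2,X_4]=xX_4$ and $[X_3,X_4]=X_4$. Since $\partial_w$ is orthogonal to $\mathcal D$, the nonzero brackets of momenta are
\[
\{p_1,p_2\}=-p_3,\qquad \{p_2,p_4\}=-x\,p_4,\qquad \{p_3,p_4\}=-p_4 .
\]
The function $\bar p_2=p_2-xp_3$ commutes with $p_1$, $p_3$ and $p_4$. The reduced bracket is thus the product of the canonical bracket in $(x,y,p_1,\bar p_2)$ and a bracket in the two variables $(p_3,p_4)$. It is therefore Poisson, and $f=1$ is a multiplier.

On the other hand, put $(\alpha,\beta)=(1,2)$ in the left side of (\ref{F4}) and contract $l$ with $k$. The terms in $\hat C$ cancel, leaving
\[
\hat A^k_{kn}\hat E^n_{12}=\hat A^4_{43}\hat E^3_{12}=-1 ,
\]
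so the printed conditions fail. They fail in every invariant frame of $\mathcal S$, because $\hat A$ and $\hat E$ transform as tensors under a change of frame depending on $r$. The corrected equation (\ref{F4}) accounts for this value, since $\Delta^4_{124}=X_1(-x)=-1$.

\subsection{Iliyev's Example}

Consider the free particle in $\mathbb R^5$ with $|q^1|<\pi/2$ and the constraints $\dot q^4=\dot q^2\tan q^1$, $\dot q^5=\dot q^3\tan q^1$ \cite{Il}. This Chaplygin system is treated by computer algebra in \cite{FMB}. In the frame
\[
X_1=\partial_1,\qquad X_2=\partial_2+\tan q^1\,\partial_4,\qquad X_3=\partial_3+\tan q^1\,\partial_5,
\]
the nonzero coefficients are $T^2_{12}=T^3_{13}=-\tan q^1$, up to skew-symmetry. Then (\ref{trace}) gives $\theta_1=-\tan q^1$ and $\theta_2=\theta_3=0$. With these values every $c^\gamma_{\alpha\beta}$ vanishes, so $f=\cos q^1$ is a multiplier.

\section{Conclusion and Future Directions}

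Once the derivative term is restored, the generalized reducibility theorem follows from the three identities (\ref{c}), (\ref{J1}) and (\ref{J2}). The correction leaves the Chaplygin case unchanged, but it already matters with two shape variables and one momentum equation.

The proof used only (\ref{frame}) and the form of (\ref{bracket}), and never the formula for $T^K_{IJ}$. It therefore applies to any other invariant bracket of that form which generates the same motion. The gauge transformations of \cite{BGN} are a source of such brackets, and it would be interesting to solve (\ref{one}) and (\ref{two}) for the gauge and the multiplier together.

\section{Appendix}

\subsection{The Coefficients in Terms of the Connection}

In the notation of \cite{FMB}, $X_i=e_i(r)$ and $X_\alpha=\partial/\partial r^\alpha-\mathcal A_\alpha(r)$, where elements of the Lie algebra of $G$ are regarded as left-invariant vector fields. Let $a,b,d$ index a basis of this Lie algebra, with structure constants $C^a_{bd}$. The commutators of the frame are vertical, with components
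\begin{align*}
[X_i,X_j]^a&=C^a_{bd}e^b_ie^d_j,\\
[X_\alpha,X_i]^a&=\partial_\alpha e^a_i+C^a_{bd}e^b_i\mathcal A^d_\alpha=:F^a_{i\alpha},\\
[X_\alpha,X_\beta]^a&=\partial_\beta\mathcal A^a_\alpha-\partial_\alpha\mathcal A^a_\beta+C^a_{bd}\mathcal A^b_\alpha\mathcal A^d_\beta=:\mathcal B^a_{\alpha\beta}.
\end{align*}
Since $\{p_I,p_J\}=-\langle\dot q,[X_I,X_J]\rangle$, these give the three momentum brackets in \cite[Section 1]{FMB}. Let $g_{ab}$ and $g_{a\alpha}$ be the blocks of the kinetic energy metric, and put
\[
Z^\gamma_a=(g_{a\beta}-g_{ab}\mathcal A^b_\beta)\,G^{\beta\gamma},\qquad Z^k_a=g_{ab}\,e^b_j\,G^{jk}.
\]
Then $T^K_{IJ}=-[X_I,X_J]^aZ^K_a$, and so
\[
fc^K_{IJ}=-f\,[X_I,X_J]^aZ^K_a+\delta^K_I\,X_Jf-\delta^K_J\,X_If .
\]
The six blocks of this formula are those listed in the Appendix of \cite{FMB}. The additional terms shown there carry the factor $G^k_\alpha=G^{kj}\langle X_\alpha,X_j\rangle$, which is zero for the nonholonomic connection.

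\subsection{A Linear Form of the Conditions}

Although (\ref{two}) appears to be quadratic in $df$, the multiplier problem is linear. By (\ref{c}),
\[
c^N_{IJ}c^L_{NK}=T^N_{IJ}\left(T^L_{NK}+\delta^L_N\theta_K-\delta^L_K\theta_N\right)-\theta_Jc^L_{KI}-\theta_Ic^L_{JK}.
\]
The last two terms have cyclic sum $-2\cyc\theta_Kc^L_{IJ}=-2\cyc\theta_KT^L_{IJ}$. Let $[X_I,X_J]^\perp=[X_I,X_J]+T^N_{IJ}X_N$ be the part of the commutator orthogonal to $\mathcal D$. Adding (\ref{delta}) and multiplying by $f$, we find that (\ref{one}) and (\ref{two}) together are equivalent to
\begin{gather*}
\delta^\gamma_J\,X_If-\delta^\gamma_I\,X_Jf=f\,T^\gamma_{IJ},\\
\cyc\Big(T^l_{IJ}\,X_Kf+\delta^l_K\,[X_I,X_J]^\perp f\Big)=f\cyc\Big(X_KT^l_{IJ}+T^N_{IJ}T^l_{NK}\Big).
\end{gather*}
The multipliers are thus the nowhere vanishing solutions of a homogeneous linear system of first order.

\end{document}
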